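\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\BR}{{\mathbb R}}
\newcommand{\BQ}{{\mathbb Q}}
\newcommand{\FF}{{\cal F}}
\newcommand{\GG}{{\cal G}}
\newcommand{\DD}{{\cal D}}
\newcommand{\MM}{{\cal M}}
\newcommand{\VV}{{\cal V}}
\newcommand{\dist}{\mathop{\mathrm{dist}}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\one}{\mathbf{1}}

\renewcommand{\thesubsection}{\arabic{subsection}}
\numberwithin{equation}{subsection}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Reflected BSDEs with optional barriers in several directions: the exact range of Mokobodzki's condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
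\maketitle

\begin{abstract}
We study $\BR^d$-valued backward stochastic differential equations with monotone coefficient and integrable terminal value, normally reflected at optional barriers imposed on $\la a,Y\ra$, $a\in N$. The filtration and the terminal stopping time are arbitrary, and the barriers may touch. We determine the sets of directions $N$ for which Mokobodzki's condition guarantees a solution: they are exactly those on which the perceptron algorithm stays bounded. For two-sided barriers this means that $N$ is finite. For $d=1$ we recover the existence and uniqueness theorem of Klimsiak and Rzymowski and extend it to discontinuous coefficients. We also identify the best constant in the $L^1$ estimate of the reflecting process.
\end{abstract}

\subsection{Introduction}

Fix a filtration $\mathbb F$ satisfying the usual conditions, a stopping time $T\le\infty$ and a nonempty set $N$ of unit vectors in $\BR^d$. Our data are a terminal value $\xi$, a coefficient $f$, a finite variation process $V$ and barriers $U^a$, $a\in N$. This paper is about the reflected backward stochastic differential equation (RBSDE)
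\begin{equation}\label{intro}
\begin{cases}
dY_t=-f(t,Y_t)\,dt-dV_t-dR_t+dM_t,\qquad Y_T=\xi,\\
Y_t\in D_t:=\{y\in\BR^d:\la a,y\ra\le U^a_t\ \text{for all } a\in N\},\\
dR\ \text{is an inward normal to $D$ at $Y$},
\end{cases}
\end{equation}
in which $M$ is a local martingale and $R$ is predictable and of finite variation. If $N=-N$, the constraint reads $L^a\le\la a,Y\ra\le U^a$ with $L^a=-U^{-a}$. Solvability forces \emph{Mokobodzki's condition}: some special semimartingale stays in $D$.

For $d=1$ and $N=\{-1,1\}$, problem (\ref{intro}) goes back to Cvitani\'c and Karatzas \cite{CK}, and barriers that are not right-continuous were treated in \cite{GIOQ}. Our starting point is the theorem of Klimsiak and Rzymowski \cite[Theorems 6.7, 6.8]{KRz}. It says that in this case Mokobodzki's condition is also sufficient, for any $\mathbb F$ and $T$, any optional barriers of class (D), and any continuous nonincreasing $f$ which is pathwise integrable in time. Subsequent work on two barriers deals with coefficients depending on the martingale part \cite{KRz2}, with solutions which are not semimartingales \cite{K,KRz3}, and with mean-field equations \cite{BR}.

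For $d\ge2$, normal reflection in a fixed convex domain was studied by Gegout-Petit and Pardoux \cite{GP}. The work closest to ours is that of Klimsiak, Rozkosz and S\l omi\'nski \cite{KRS}; see \cite{FOR,NO} for Brownian--Poisson filtrations. In \cite{KRS} the filtration is Brownian, $T$ is bounded, the data are square-integrable, $f$ is Lipschitz, the convex sets $D_t$ are c\`adl\`ag, and a semimartingale is required to stay at a positive distance from $\partial D$. The last assumption supplies the bound on the variation of $R$. It excludes barriers which touch, so it does not cover the situation of \cite{KRz}.

We ask for which $d$ and $N$ the theorem of \cite{KRz} holds, with no regularity of the barriers and no interior point, and we answer this question completely. A \emph{perceptron sequence} for $N$ is a finite sequence with
\begin{equation}\label{perc}
v_0=0,\qquad v_{k+1}=v_k+a_k,\quad\text{where } a_k\in N,\ \la v_k,a_k\ra<1 .
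\end{equation}
Our main results, Theorems \ref{main} and \ref{sharp}, may be summarized as follows.
\begin{quote}\emph{Mokobodzki's condition is sufficient for all problems \textup{(\ref{intro})} with directions in $N$ if and only if the perceptron sequences for $N$ are uniformly bounded. If $N=-N$, this happens if and only if $N$ is finite.}
\end{quote}
Here either $D$ is of class (D), as in \cite{KRz}, or $D$ is allowed to be unbounded and Mokobodzki's condition is taken in an integrable form. On the remaining data we assume only the following.
\begin{enumerate}
\item[(H0)] $\dist(\xi,D_{T\wedge u})\to0$ a.s. as $u\to\infty$.
\item[(H1)] $E|\xi|<\infty$, and $E|V|_{\chi_j}<\infty$ along some chain $\{\chi_j\}$ (see Section \ref{sec2}).
\item[(H2)] $\la f(t,y)-f(t,y'),y-y'\ra\le0$ for all $t,y,y'$.
\item[(H3)] $\int_0^T|f(r,y)|\,dr<\infty$ a.s. for each $y\in\BR^d$.
\end{enumerate}
Condition (H0) is necessary. Continuity of $f$ is not assumed: at a discontinuity the equation is read as an inclusion. As in \cite{KRz}, and unlike in \cite{KRS}, $f$ does not depend on $M$. We do not attempt to extend the Dynkin game representation of \cite{KRz}.

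In Section \ref{sec3} we attach to $N$ a constant $\kappa(N)\in[1,\infty]$, which is finite exactly when the sequences (\ref{perc}) are bounded. In that case we construct a convex function $W$ which controls the variation of $R$, as $|y|$ does on the line. Section \ref{sec4} contains the definition of a solution and the proof of uniqueness.

Section \ref{sec5} treats $f=0$. The Snell envelopes and monotone limits used in \cite{KRz} are not available when $d\ge2$. Instead we impose the constraint at finitely many stopping times and pass to a weak limit. We then show that the defect of strong convergence is a nonnegative submartingale with terminal value zero. In Section \ref{sec6} we add the coefficient and an arbitrary terminal time.

In Section \ref{sec7} we show that $\kappa(N)$ is the best constant in the estimate $E|R|_T\le\kappa(N)E|\xi|$, valid when $f=0$, $V=0$ and $0\in D$. When $\kappa(N)=\infty$ we construct an equation with no solution.

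\subsection{Notation and standing assumptions}\label{sec2}

We put $\FF_\infty=\sigma(\bigcup_t\FF_t)$. A \emph{chain} is an increasing sequence of stopping times $\chi_j\le T$ such that a.s. $\chi_j=T$ for large $j$. An optional process $X$ is of \emph{class} (D) if its values at finite stopping times $\tau\le T$ are uniformly integrable. For a bounded stopping time $\sigma$ let $\|X\|_{\sigma}=\sup_{\tau\le\sigma}E|X_\tau|$.

A path $x$ is \emph{regulated} if it has one-sided limits; then $\Delta x_t=x_t-x_{t-}$ and $\Delta^+x_t=x_{t+}-x_t$. The symbols $\MM_{loc}$, $\VV$, $\VV_p$ stand for the $\BR^d$-valued processes starting from $0$ which are, respectively, c\`adl\`ag local martingales, adapted with finite variation on compacts, and predictable with finite variation on compacts. For $V\in\VV$, $|V|_t$ is the variation on $[0,t]$, $V^*_t=V_t-\sum_{s<t}\Delta^+V_s$, and $V^c$ is the continuous part. For regulated $H$ we write
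\[
\int_\alpha^\beta\la H,dV\ra=\int_{(\alpha,\beta]}\la H_{r-},dV^*_r\ra+\sum_{\alpha\le r<\beta}\la H_r,\Delta^+V_r\ra .
\]
Martingales are c\`adl\`ag. Submartingales are understood in the optional strong sense. Besides the section theorems we use the following known facts.
\begin{enumerate}
\item[(F1)] A submartingale of class (D) is regulated. It is, in a unique way, the sum of a uniformly integrable martingale and a predictable increasing process starting from $0$ (Mertens). An optional process of class (D) is dominated by a uniformly integrable martingale. See \cite[Appendix I]{DM}.
\item[(F2)] Let $J(\tau)$ be uniformly bounded $\FF_\tau$-measurable variables indexed by the stopping times $\tau\le b$. Suppose that $J(\tau)=J(\tau')$ on $\{\tau=\tau'\}$ and $J(\tau)\le E(J(\tau')|\FF_\tau)$ for $\tau\le\tau'$. Then there is a submartingale $J$ with $J_\tau=J(\tau)$ for all $\tau$. See \cite{DL}.
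\item[(F3)] If $x=x_0+M-A$ with $M\in\MM_{loc}$, $A\in\VV$, and $\varphi$ is convex and $C^1$, then
\[
\varphi(x_\alpha)\le\varphi(x_\beta)+\int_\alpha^\beta\la\nabla\varphi(x),dA\ra-\int_\alpha^\beta\la\nabla\varphi(x_{r-}),dM_r\ra .
\]
This follows from the change of variables formula of \cite{Ga} by mollifying $\varphi$.
\end{enumerate}
By the section theorem, $P(\sup_{t\le\sigma}|X_t|>\varepsilon)\le\|X\|_\sigma/\varepsilon$. Hence a $\|\cdot\|_\sigma$-Cauchy sequence converges, and a subsequence converges uniformly a.s.

We write $\Pi_G$ for the projection onto a closed convex set $G$. Throughout, the sets $D_t(\omega)$ are nonempty, closed and convex, and $D$ is \emph{optional}, that is, $\dist(y,D)$ is optional for each $y$. We say that $D$ is of class (D) if $\sup_{y\in D}|y|$ is. Put
\[
D_{t-}=\{y:\ \dist(y,D_s)\to0\text{ as }s\uparrow t\}.
\]
The processes $\delta^z_t=\limsup_{s\uparrow t}\dist(z,D_s)$ are predictable \cite[IV.90]{DM}, and $\dist(y,D_{t-})=\sup_n\inf_{z\in\BQ^d}(|y-z|+n\delta^z_t)$. Thus $\Pi_{D_{t-}}(y)$ is predictable when the sets $D_{t-}$ are nonempty.

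The variable $\xi$ is $\FF_T$-measurable and $V\in\VV$. The map $f$ is measurable for the product of the progressive and Borel $\sigma$-fields. Under (H2) we set
\[
\bar f(t,y)=\{q\in\BR^d:\ \la q-f(t,z),y-z\ra\le0\ \text{ for all }z\in\BR^d\}.
\]
This set contains $f(t,y)$, and it equals $\{f(t,y)\}$ if $f(t,\cdot)$ is continuous. For $d=1$ it is the interval $[f(t,y+),f(t,y-)]$.

\begin{lemma}\label{fbar}
Assume \textup{(H2), (H3)}.
\begin{enumerate}
\item[\rm(i)] In the definition of $\bar f$ it is enough to take $z\in\BQ^d$. Moreover, $\la q-q',y-y'\ra\le0$ for $q\in\bar f(t,y)$, $q'\in\bar f(t,y')$.
\item[\rm(ii)] For each progressive $S\ge0$ there is a progressive $g^S$ such that $|q|\le g^S_t$ whenever $q\in\bar f(t,y)$, $|y|\le S_t+1$. Almost surely, $g^S$ is integrable over each subinterval of $[0,T]$ on which $S$ is bounded.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\hat f\supset\bar f$ be defined with rational $z$ only. Let $q\in\hat f(t,y)$ and $|y|\le n$, $n\ge1$ an integer. Choose $e\in\{\pm e_1,\dots,\pm e_d\}$ with $\la q,e\ra\le-|q|/d$ and take $z=2dne$. Then $n|q|\le\la q,y-z\ra\le3dn|f(t,z)|$. So (ii) holds, even for $\hat f$, with
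\[
g^S_t=3d\max\{|f(t,\pm2dne_i)|:\ i\le d,\ 1\le n\le S_t+2\}.
\]
Next let $q\in\hat f(t,y)$, $q'\in\hat f(t,y')$. Take rational $z_k\to(y+y')/2$ such that $f(t,z_k)$ has a limit $q''$. Then $\la q-q'',y-y'\ra\le0$ and $\la q''-q',y-y'\ra\le0$, so $\hat f$ is monotone. Since $f(t,z)\in\hat f(t,z)$ for all $z$, it follows that $\hat f=\bar f$.
\end{proof}

\subsection{Sets of directions and the perceptron}\label{sec3}

Let $\DD(N)$ be the class of nonempty intersections of half-spaces $\{y:\la a,y\ra\le h\}$ with $a\in N$. We include $\BR^d$ in $\DD(N)$.

\begin{definition}
A compact convex set $K$ containing $0$ is a \emph{trap} for $N$ if, whenever $a\in N$, $\la a,y\ra>0$ and $v$ maximizes $\la\cdot,y\ra$ over $K$, we have $\la v,a\ra\ge1$. We let $\kappa(N)$ be the infimum of $\max_{v\in K}|v|$ over all traps, with $\inf\emptyset=\infty$.
\end{definition}

A trap for $N$ is also a trap for the closure of $N$. If $N=\{\pm e_1,\dots,\pm e_d\}$, then $[-1,1]^d$ is a trap and $\kappa(N)=\sqrt d$. For finite symmetric $N$, traps are essentially the convex sets used by Dupuis and Ishii \cite{DI} to prove Lipschitz continuity of the Skorokhod map.

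In view of part (i), part (ii) of the next proposition is classical. For finite $N$ it is the perceptron cycling theorem of Block and Levin \cite{BL} (see also \cite{AH}), and the other case is Novikoff's theorem \cite{No}. We include a short proof, using a construction familiar from the theory of polyhedral hysteresis operators \cite{Kr}.

\begin{proposition}\label{trap}
\begin{enumerate}
\item[\rm(i)] $\kappa(N)<\infty$ if and only if the sequences \textup{(\ref{perc})} are uniformly bounded.
\item[\rm(ii)] $\kappa(N)<\infty$ if $N$ is finite, or if there is $w$ with $\la a,w\ra\ge1$ for all $a\in N$.
\item[\rm(iii)] If $N=-N$ is infinite, then $\kappa(N)=\infty$.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) Let $O$ be the closure of the set of all terms of perceptron sequences, and suppose it is compact. If $v\in O$, $a\in N$ and $\la v,a\ra<1$, then $v+a\in O$. So if $\la a,y\ra>0$, such a $v$ does not maximize $\la\cdot,y\ra$ over $O$. Hence the convex hull of $O$ is a trap.

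Conversely, let $K$ be a trap, $v\in2K$, $a\in N$ and $\la v,a\ra<1$. It suffices to show that $v+a\in2K$. Put $p=\Pi_{2K}(v+a)$ and suppose that $y=v+a-p\neq0$. Then $p$ maximizes $\la\cdot,y\ra$ over $2K$, and $\la a,y\ra=|y|^2+\la p-v,y\ra>0$. Thus $\la p,a\ra\ge2$ and $\la v,a\ra=\la p,a\ra+\la y,a\ra-1>1$, a contradiction.

(ii) Let $N$ be finite and let $\cal L$ be the family of subspaces spanned by subsets of $N$, including $\{0\}$. Let $\theta>0$ be the least of the numbers $\dist(a,F)$ with $F\in\cal L$, $a\in N\setminus F$. Define $\delta_j\ge0$ by $\delta_0=0$, $\delta_{j+1}^2=\delta_j^2+(1+\delta_j)^2/\theta^2$. Fix $\varrho>\delta_d$ and set
\[
K=\{v:\ \dist(v,F)^2+\delta^2_{\dim F}\le\varrho^2\ \text{ for all }F\in{\cal L}\}.
\]
Suppose that $v$ maximizes $\la\cdot,y\ra$ over $K$ and $\la a,y\ra>0$. All constraints are strict at $0$, so $y$ is a nonnegative combination of the vectors $\Pi_{F^\perp}v$ with $F$ active at $v$. Hence $\la a,\Pi_{F^\perp}v\ra>0$ for some active $F$, of dimension $j$ say. In particular $a\notin F$. The unit vector $e$ in the direction of $\Pi_{F^\perp}a$ satisfies $\la v,e\ra>0$. The constraints for $F+\BR a$ and for $\{0\}$ give
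\[
\la v,e\ra^2=\dist(v,F)^2-\dist(v,F+\BR a)^2\ge\delta_{j+1}^2-\delta_j^2,\qquad|\Pi_Fv|\le\delta_j .
\]
Therefore $\la v,a\ra\ge\theta\la v,e\ra-\delta_j\ge1$, and $K$ is a trap. In the second case a perceptron sequence satisfies $k\le\la v_k,w\ra\le\sqrt{3k}\,|w|$, so it has at most $3|w|^2$ steps.

(iii) Let $K$ be a trap and $a\ne a'$ elements of $N$. For $y=a-a'$ we have $\la a,y\ra>0$ and $\la-a',y\ra>0$. So some $v\in K$ satisfies $\la v,a-a'\ra\ge2$. This is impossible when $|a-a'|$ is small.
\end{proof}

From now until the end of Section \ref{sec6}, whenever $\kappa(N)<\infty$ we replace $N$ by its closure, fix a trap $K$, and put
\[
\kappa=\max_{v\in K}|v|\ge1,\qquad W(y)=\max_{v\in K}\la v,y\ra .
\]
The function $W$ is convex, nonnegative and $\kappa$-Lipschitz. Part (i) below bounds the length of any path of successive projections; for finitely many subspaces compare \cite{GT}. Part (ii) contains an error bound of Hoffman's type \cite{Ho}.

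\begin{lemma}\label{geom}
Let $\kappa(N)<\infty$ and $G=\bigcap_i\{\la a_i,\cdot\ra\le h_i\}\in\DD(N)$, where $a_i\in N$.
\begin{enumerate}
\item[\rm(i)] If $0\in G$, then $W(\Pi_Gy)+|y-\Pi_Gy|\le W(y)$ for all $y$.
\item[\rm(ii)] Let $y\in G$, $\varepsilon>0$, and $\la a_i,z\ra\le h_i+\varepsilon$ for all $i$. Then $z-\Pi_{\varepsilon K}(z-y)\in G$. In particular, $\dist(z,G)\le\kappa\varepsilon$.
\item[\rm(iii)] If $G_s\in\DD(N)$ for $s<t$ and $G_{t-}\ne\emptyset$, then $G_{t-}\in\DD(N)$ and
$\dist(z,G_{t-})\le\kappa\limsup_{s\uparrow t}\dist(z,G_s)$ for all $z$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) We may assume that there are countably many indices. The polyhedra $G^n=\bigcap_{i\le n}\{\la a_i,\cdot\ra\le h_i+1/n\}$ decrease to $G$, so $y_n=\Pi_{G^n}y\to\Pi_Gy$. We have $y-y_n=\sum\lambda_ia_i$, where $\lambda_i\ge0$ and the sum runs over $i$ with $\la a_i,y_n\ra=h_i+1/n>0$. If $v$ maximizes $\la\cdot,y_n\ra$ over $K$, then
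\[
W(y)\ge\la v,y\ra\ge W(y_n)+\sum\lambda_i\ge W(y_n)+|y-y_n| .
\]

(ii) Put $p=\Pi_{\varepsilon K}(z-y)$ and $w=z-y-p$. If $\la a_i,w\ra\le0$, then $\la a_i,z-p\ra\le\la a_i,y\ra\le h_i$. Otherwise $\la a_i,p\ra\ge\varepsilon$, because $p/\varepsilon$ maximizes $\la\cdot,w\ra$ over $K$. So again $\la a_i,z-p\ra\le h_i$.

(iii) Consider all pairs $(a,h)=\lim(a_n,h_n)$, where $a_n\in N$, $s_n\uparrow t$ and $G_{s_n}\subset\{\la a_n,\cdot\ra\le h_n\}$. For each of them and each $z$,
\begin{equation}\label{viol}
\la a,z\ra\le h+\limsup_{s\uparrow t}\dist(z,G_s).
\end{equation}
So the corresponding half-spaces contain $G_{t-}$. If $z\notin G_{t-}$, then $\dist(z,G_{s_n})>\kappa\varepsilon$ for some $\varepsilon>0$ and $s_n\uparrow t$. By (ii), $G_{s_n}\subset\{\la a_n,\cdot\ra\le\la a_n,z\ra-\varepsilon\}$ for some $a_n\in N$. A convergent subsequence yields a half-space which excludes $z$. Thus $G_{t-}$ is the intersection of these half-spaces, and the estimate follows from (\ref{viol}) and (ii).
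\end{proof}

\subsection{Definition of a solution and a comparison estimate}\label{sec4}

\begin{definition}\label{def}
A triple $(Y,M,R)$ \emph{solves} RBSDE$^T(\xi,f+dV,D)$ if
\begin{enumerate}
\item[(a)] $Y$ is optional and regulated, $M\in\MM_{loc}$, $R\in\VV_p$, and $Y_t\in D_t$ for finite $t\le T$;
\item[(b)] with $n=dR^*/d|R^*|$, almost surely
\begin{align*}
\la z-Y_{t-},n_t\ra&\ge0\quad\text{for all }z\in D_{t-},\quad\text{for $d|R^*|$-a.e. }t\le T,\\
\la z-Y_t,\Delta^+R_t\ra&\ge0\quad\text{for all }z\in D_t,\quad\text{for all }t<T;
\end{align*}
\item[(c)] for some progressive $F$ with locally integrable paths and $F_t\in\bar f(t,Y_t)$ $dt\otimes dP$-a.e.,
\[
Y_t=Y_0-\int_0^tF_r\,dr-V_t-R_t+M_t\quad\text{for finite }t\le T;
\]
\item[(d)] $Y_{T\wedge u}\to\xi$ a.s. as $u\to\infty$.
\end{enumerate}
\end{definition}

For $d=1$ and $D=[L,U]$ we have $D_{t-}=[\limsup_{s\uparrow t}L_s,\liminf_{s\uparrow t}U_s]$. So for continuous $f$ this is the definition of \cite{KRz}. We often call $Y$ itself the solution. Every solution also solves the \emph{linear} equation RBSDE$^T(\xi,F\,dt+dV,D)$.

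Suppose that $f=0$, $T$ is bounded, $Y$ is of class (D) and $E(|V|_T+|R|_T)<\infty$. Then, given (a) and (c), the part of (b) which concerns the jumps of $R$ is equivalent to
\begin{equation}\label{jump}
Y_t=\Pi_{D_t}(Y_{t+}+\Delta^+V_t),\qquad Y_{\tau-}=\Pi_{D_{\tau-}}E(Y_\tau+\Delta V_\tau|\FF_{\tau-})
\end{equation}
for all $t<T$, and for all predictable $\tau$ on $\{0<\tau\le T\}$.

For $\delta>0$ let $\psi_\delta(y)=(\delta^2+|y|^2)^{1/2}$.

\begin{proposition}\label{comp}
Let $\sigma$ be a bounded stopping time. Let $Y,Y'$ be solutions of class \textup{(D)} on $[0,\sigma]$ with the same $D$ and with right-hand sides $F\,dt+dV$ and $F'dt+dV'$. Suppose that $\la\nabla\psi_\delta(Y-Y'),F-F'\ra\le h$, where $h$ is progressive and $E(\int_0^\sigma|h_r|\,dr+|V-V'|_\sigma)<\infty$. Then for stopping times $\alpha\le\sigma$,
\[
|Y_\alpha-Y'_\alpha|\le\delta+E\Big(|Y_\sigma-Y'_\sigma|+\int_\alpha^\sigma h_r\,dr+|V-V'|_\sigma\,\Big|\,\FF_\alpha\Big).
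\]
\end{proposition}
\begin{proof}
We have $Y_t,Y'_t\in D_t$ and $Y_{t-},Y'_{t-}\in D_{t-}$, and $\nabla\psi_\delta(y)$ is a positive multiple of $y$. So (b) gives $\int_\alpha^\beta\la\nabla\psi_\delta(Y-Y'),d(R-R')\ra\le0$ for $\beta\in[\alpha,\sigma]$. Apply (F3), localize the stochastic integral, and use $|\nabla\psi_\delta|\le1$ and $|y|\le\psi_\delta(y)\le\delta+|y|$.
\end{proof}

\begin{corollary}\label{uniq}
Assume \textup{(H2), (H3)}. Any two solutions of \textup{RBSDE}$^T(\xi,f+dV,D)$ of class \textup{(D)} have the same $Y$, $M$ and $R+\int_0^\cdot F\,dr$. If $f$ is continuous in $y$, they have the same $R$.
\end{corollary}
\begin{proof}
By Lemma \ref{fbar}(i) we may take $h=0$ and $\sigma=T\wedge u$ above. Letting $\delta\to0$ and $u\to\infty$ gives $Y=Y'$. The rest follows because a predictable local martingale of finite variation is constant.
\end{proof}

\subsection{Existence results for linear equations}\label{sec5}

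The following pathwise lemma will take care of the continuous part of $R$.

\begin{lemma}\label{cover}
Let $(C_t)_{t\ge0}$ be nonempty closed sets, and let $O(z,\varepsilon)$ be the interior of $\{t>0:\dist(z,C_t)\le\varepsilon\}$. Let $\lambda$ be an atomless measure, $\gamma$ a real function, and $\Theta(t,z)$ a function continuous in $z$. Suppose that for all $z\in\BQ^d$ and rational $\varepsilon>0$,
\[
\Theta(t,z)+\varepsilon\gamma_t\ge0\quad\text{for $\lambda$-a.e. }t\in O(z,\varepsilon).
\]
Then for $\lambda$-a.e. $t$ we have $\Theta(t,z)\ge0$ for all $z\in C_{t-}$.
\end{lemma}
\begin{proof}
Discard the exceptional null sets and the countably many endpoints of components of the sets $O(z,\varepsilon)$. Let $t$ be a remaining point, $z_0\in C_{t-}$, and $|z-z_0|<\varepsilon$ with $z,\varepsilon$ rational. Then $O(z,\varepsilon)$ contains an interval $(t',t)$, hence it contains $t$. Now let $\varepsilon\to0$.
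\end{proof}

\begin{theorem}\label{lin}
Let $\kappa(N)<\infty$, let $\sigma$ be a bounded stopping time, and let $0\in D_t\in\DD(N)$ for all $t$. Suppose that $\xi$ is $\FF_\sigma$-measurable, $\xi\in D_\sigma$ and $E(|\xi|+|V|_\sigma)<\infty$. Then \textup{RBSDE}$^\sigma(\xi,dV,D)$ has a solution of class \textup{(D)}, and $W(Y)+\kappa|V|-|R|$ is a submartingale. In particular,
\[
E|R|_\sigma\le\kappa E(|\xi|+|V|_\sigma).
\]
\end{theorem}
\begin{proof}
Stop $V$ at $\sigma$, redefine $D_t=\BR^d$ for $t\ge\sigma$, and fix a constant $b\ge\sigma+1$. The solutions constructed below are constant on $[\sigma,\infty)$. In Steps 1--4 we assume that $\xi$ and $|V|_\sigma$ are bounded.

\emph{Step 1. Finitely many constraints.} Let $\pi=(I,I')$, where $I$ is a finite union of graphs of stopping times with values in $[0,b]$, and $I'$ is a finite union of graphs of predictable times with values in $(0,b]$. We construct a process
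\[
Y^\pi=Y^\pi_0-V-R^\pi+M^\pi,\qquad Y^\pi=\xi\ \text{ on }[\sigma,\infty),
\]
where $M^\pi$ is a martingale and $R^\pi\in\VV_p$ moves only by right jumps on $I$ and left jumps on $I'$. The first identity in (\ref{jump}) will hold on $I$ and the second on $I'$. This is a backward version of Moreau's catching-up scheme \cite{Mo}.

Put $\theta_0=0$ and $\theta_j=\inf\{t>\theta_{j-1}:t\in I\cup I'\}\wedge(b+1)$, so that $\theta_m=b+1$ for some constant $m$. The restriction of $\theta_j$ to $\{\theta_j\in I'\}$ is predictable, since its graph is $I'\cap(\theta_{j-1},\theta_j]$. We define $\tilde Y=Y^\pi+V$ backwards, starting from $\tilde Y_{\theta_m}=\xi+V_\sigma$. Given $\tilde Y_{\theta_j}$, let
\[
p_j=E(\tilde Y_{\theta_j}|\FF_{\theta_j-})-V_{\theta_j-},\qquad\Delta R^\pi_{\theta_j}=\one_{\{\theta_j\in I'\}}(\Pi_{D_{\theta_j-}}p_j-p_j),
\]
and put $\tilde Y_t=E(\tilde Y_{\theta_j}+\Delta R^\pi_{\theta_j}|\FF_t)$ for $\theta_{j-1}\le t<\theta_j$. Finally, if $\theta_{j-1}\in I$, replace $\tilde Y_{\theta_{j-1}}$ by its projection onto $D_{\theta_{j-1}}+V_{\theta_{j-1}}$, and let $\Delta^+R^\pi_{\theta_{j-1}}$ be the displacement.

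We claim that
\begin{equation}\label{sub}
|Y^\pi|+|V|\quad\text{and}\quad W(Y^\pi)+\kappa|V|-|R^\pi|\quad\text{are submartingales.}
\end{equation}
Between the projections this follows from Jensen's inequality. By Lemma \ref{geom}(iii), both $D_t$ and $D_{t-}$ belong to $\DD(N)$ and contain $0$. So Lemma \ref{geom}(i) gives, for $t\in I$ and for predictable $\tau\in I'$,
\begin{align*}
W(Y^\pi_t)+|\Delta^+R^\pi_t|&\le W(Y^\pi_{t+})+\kappa|\Delta^+V_t|,\\
W(Y^\pi_{\tau-})+|\Delta R^\pi_\tau|&\le E\big(W(Y^\pi_\tau)+\kappa|\Delta V_\tau|\,\big|\,\FF_{\tau-}\big).
\end{align*}
The projections also do not increase the norm. This proves (\ref{sub}). Consequently $|Y^\pi|$ and
$\Phi^\pi_t:=E(|R^\pi|_\sigma|\FF_t)-|R^\pi|_t$
are bounded by a constant $c$ independent of $\pi$.

\emph{Step 2. The weak limit.} The pairs $\pi$ are directed by inclusion. Fix an ultrafilter containing all the sets $\{\pi':\pi'\supset\pi\}$. We write $\lim_\pi$ for limits along it, taken weakly in $L^2$ in the case of random variables. Such limits exist for bounded families and preserve the properties listed in (F2).

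For $|e|\le1$, the processes $\la e,Y^\pi+V\ra-\Phi^\pi$ are uniformly bounded submartingales. By (F2) there are optional processes $\Phi,Y$ with $\Phi_\tau=\lim_\pi\Phi^\pi_\tau$ and $Y_\tau=\lim_\pi Y^\pi_\tau$ for all bounded $\tau$, and $\la e,Y+V\ra-\Phi$ is a submartingale for $|e|\le1$. By (F1), there is a predictable increasing $\Gamma$ such that $\Phi+\Gamma$ is a martingale, and
\[
Y=Y_0-V-R+M
\]
with a martingale $M$ and $R\in\VV_p$. Each process $\Gamma-\la e,R\ra$ is increasing, hence so is $\Gamma-|R|$. Since $\Phi\le c$, the energy inequality gives $E\Gamma_\sigma^2\le2cE\Gamma_\sigma<\infty$. So $|R|_\sigma$ and $\sup_t|M_t|$ are square-integrable. For each $\tau$ we have $Y^\pi_\tau\in D_\tau$ for large $\pi$, and this constraint is weakly closed. Therefore $Y\in D$ by the section theorem.

By (F3), $|Y^\pi-Y|^2+4c(|R^\pi|+\Gamma)$ is a submartingale. So is the uniformly bounded process $|Y^\pi-Y|^2-4c(\Phi^\pi+\Phi)$. By (F2) and (F1) again, there is a bounded regulated optional process $Q\ge0$ with
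\[
Q_\tau=\lim\nolimits_\pi|Y^\pi_\tau-Y_\tau|^2 ,
\]
and a predictable $B$ of integrable variation, $B_0=0$, such that $Q-B$ is a martingale. Clearly $Q=0$ on $[\sigma,\infty)$.

\emph{Step 3. Lower bounds for $B$.} Put
\[
y^\pi=Y^\pi+V-M,\qquad y=Y+V-M=Y_0-R,\qquad C=D+V-M .
\]
Then $y$ is predictable and of finite variation, $y_t\in C_t\in\DD(N)$, and $y^\pi+R^\pi$ is a martingale. For each square-integrable $z$,
\begin{equation}\label{var}
\lim\nolimits_\pi E|y^\pi_\tau-z|^2=E\big(Q_\tau+|y_\tau-z|^2\big).
\end{equation}
Let $Z$ be a square-integrable martingale and $\alpha\le\beta$ bounded stopping times with $\dist(Z_t,C_t)\le\varepsilon$ for $\alpha\le t<\beta$. By Lemma \ref{geom}(iii), $\dist(Z_{t-},C_{t-})\le\kappa\varepsilon$ for $\alpha<t\le\beta$. The jumps of $R^\pi$ are inward normals, so $\la y^\pi-Z,dR^\pi\ra\le\kappa\varepsilon\,d|R^\pi|$ on $[\alpha,\beta]$. By (F3),
\begin{equation}\label{key}
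E|y^\pi_\alpha-Z_\alpha|^2\le E|y^\pi_\beta-Z_\beta|^2+2\kappa\varepsilon E(|R^\pi|_\beta-|R^\pi|_\alpha).
\end{equation}
The last expectation is at most $c$, and its limit in $\pi$ is $E(\Gamma_\beta-\Gamma_\alpha)$. We apply (\ref{key}) in three ways.

\emph{Right jumps.} Let $\tau\le b$ be a stopping time, $\eta=y_{\tau+}$, and
\[
\beta_k=\inf\{t>\tau:|y_t-\eta|>\varepsilon\}\wedge(\tau+1/k)>\tau .
\]
Use (\ref{key}) with $Z=E(\eta|\FF_\cdot)$ on $[(\tau+1/j)\wedge\beta_k,\beta_k]$ and let $j\to\infty$. For large $\pi$ we have $y^\pi_\tau=\Pi_{C_\tau}y^\pi_{\tau+}$, so
\[
E|y^\pi_\tau-\Pi_{C_\tau}\eta|^2\le E|y^\pi_{\tau+}-\eta|^2\le E|y^\pi_{\beta_k}-\eta|^2+2\kappa c\varepsilon .
\]
Take the limit in $\pi$ using (\ref{var}), then let $k\to\infty$ and $\varepsilon\to0$. This gives
$E|y_\tau-\Pi_{C_\tau}y_{\tau+}|^2\le E\Delta^+Q_\tau=E\Delta^+B_\tau$.
Both integrands vanish at time $b$, so the optional section theorem yields
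\begin{equation}\label{B1}
\Delta^+B_t\ge|y_t-\Pi_{C_t}y_{t+}|^2\quad\text{for all }t .
\end{equation}

\emph{Left jumps.} Let $0<\tau\le b$ be predictable, announced by $\{\tau_k\}$. The variable $\eta=\Pi_{C_{\tau-}}y_\tau$ is $\FF_{\tau-}$-measurable. It is square-integrable because $|\eta-y_\tau|\le|\Delta y_\tau|$. Let $Z=E(\eta|\FF_\cdot)$ and
\[
\beta_k=\inf\{t\ge\tau_k:\dist(Z_t,C_t)>\varepsilon\}\wedge\tau .
\]
Since $Z_{\tau-}=\eta\in C_{\tau-}$, we have $P(\beta_k<\tau)\to0$. Use (\ref{key}) on $[\tau_k,\beta_k\wedge\tau_j]$ and let $j\to\infty$. With the integrable variable $\Lambda=(2c+\sup_t|y_t-Z_t|)^2$ we get
\[
E|y^\pi_{\tau_k}-Z_{\tau_k}|^2\le E|y^\pi_{\tau-}-\eta|^2+E\Lambda\one_{\{\beta_k<\tau\}}+2\kappa c\varepsilon .
\]
For large $\pi$ we have $y^\pi_{\tau-}=\Pi_{C_{\tau-}}E(y^\pi_\tau|\FF_{\tau-})$, so $E|y^\pi_{\tau-}-\eta|^2\le E|y^\pi_\tau-y_\tau|^2$. Taking the limits in the same order as before, we obtain
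$E|y_{\tau-}-\eta|^2\le E\Delta Q_\tau=E\Delta B_\tau$.
By the predictable section theorem,
\begin{equation}\label{B2}
\Delta B_t\ge|y_{t-}-\Pi_{C_{t-}}y_t|^2\quad\text{for all }t>0 .
\end{equation}

\emph{The continuous part.} For $z\in\BQ^d$ and rational $\varepsilon>0$, $p\in[0,b)$, let
\[
\beta_p=\inf\{t\ge p:\dist(z,C_t)>\varepsilon\}\wedge b .
\]
By (\ref{var}) and (\ref{key}) with $Z=z$, the process $Q+|y-z|^2+2\kappa\varepsilon\Gamma$ is a submartingale on $[p,\beta_p]$. Hence the predictable finite variation process $B+|y-z|^2+2\kappa\varepsilon\Gamma$ increases there. The intervals $(p,\beta_p)$ cover $O(z,\varepsilon)\cap(0,b)$, so
\[
dB^c+2\la z-y,dR^c\ra+2\kappa\varepsilon\,d\Gamma^c\ge0\quad\text{on }O(z,\varepsilon).
\]
Let $\dot B,\dot R$ be the densities of $dB^c,dR^c$ with respect to $\lambda=d|B^c|+d\Gamma^c$. By Lemma \ref{cover}, almost surely for $\lambda$-a.e. $t$,
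\begin{equation}\label{B3}
\dot B_t+2\la z-y_{t-},\dot R_t\ra\ge0\quad\text{for all }z\in C_{t-}.
\end{equation}

\emph{Step 4. Conclusion for bounded data.} Taking $z=y_{t-}$ in (\ref{B3}) and using (\ref{B1}), (\ref{B2}), we see that $B$ is increasing. Thus $Q$ is a nonnegative submartingale with $Q_\sigma=0$. Hence $Q=0$ and $B=0$. With $B=0$, relations (\ref{B1})--(\ref{B3}) are exactly condition (b) of Definition \ref{def}, so $(Y,M,R)$ is a solution. Moreover $\lim_\pi E|Y^\pi_\tau-Y_\tau|^2=0$ for each $\tau$. So (\ref{sub}) shows that $W(Y)+\kappa|V|-\Gamma$ is a submartingale, and therefore so is $W(Y)+\kappa|V|-|R|$.

\emph{Step 5. Integrable data.} Put $\xi^n=\xi\one_{\{|\xi|\le n\}}$ and
\[
V^n_t=\int_{(0,t]}\one_{\{|V|_r\le n\}}\,dV^*_r+\sum_{r<t}\one_{\{|V|_{r+}\le n\}}\Delta^+V_r .
\]
Then $|V^n|_\sigma\le n$ and $E|V-V^n|_\sigma\to0$. Let $(Y^n,M^n,R^n)$ be the corresponding solutions. By Proposition \ref{comp}, $\{Y^n\}$ is $\|\cdot\|_\sigma$-Cauchy. Comparison with the zero solution gives $|Y^n_t|\le E(|\xi|+|V|_\sigma|\FF_t)$. Along a subsequence, $Y^n$ converges uniformly a.s. to a regulated process $Y\in D$ of class (D), with $Y_\sigma=\xi$.

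Let $J^n=W(Y^n)+\kappa|V^n|$ and $J=W(Y)+\kappa|V|$. For $|e|\le1$ the processes $J^n+\la e,Y^n+V^n\ra$ are submartingales, hence so is $J+\la e,Y+V\ra$. Let $\Gamma$ now denote the increasing part of $J$. As in Step 2, $Y=Y_0-V-R+M$ with $\Gamma-|R|$ increasing. Thus $J-|R|$ is a submartingale. The identities (\ref{jump}) pass to the limit, so it remains to check (b) for $R^c$.

Define $y$, $C$, $\beta_p$ as in Step 3 and put $y^n=Y^n+V-M$. The argument for (\ref{key}), with $\psi_1$ in place of $|\cdot|^2$, shows that
\[
\psi_1(y^n-z)+|V-V^n|+\kappa\varepsilon|R^n|
\]
is a submartingale on $[p,\beta_p]$. This remains true if $|R^n|$ is replaced by $J^n$. Letting $n\to\infty$, we find that $\psi_1(y-z)+\kappa\varepsilon\Gamma$ is a submartingale on $[p,\beta_p]$, hence increasing there. Therefore
\[
\frac{\la z-y,dR^c\ra}{\psi_1(y-z)}+\kappa\varepsilon\,d\Gamma^c\ge0\quad\text{on }O(z,\varepsilon),
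\]
and Lemma \ref{cover} completes the proof.
\end{proof}

\subsection{Existence results for nonlinear equations}\label{sec6}

In this section $\kappa(N)<\infty$, $D$ takes values in $\DD(N)$, and (H0)--(H3) hold. We use Mokobodzki's condition in two forms.
\begin{enumerate}
\item[(M)] There is an adapted process $X=X_0+M^X+A$, with $M^X\in\MM_{loc}$ and $A\in\VV_p$, such that $X_t\in D_t$ for finite $t\le T$.
\item[(M*)] Condition (M) holds with $M^X$ a uniformly integrable martingale and
\[
E\Big(|X_0|+|A|_T+|V|_T+\int_0^T|f(r,X_r)|\,dr\Big)<\infty .
\]
\end{enumerate}

\subsubsection{Local solutions}

Assume (M) with $E|X_0|<\infty$. Call a bounded stopping time $\sigma\le T$ \emph{reducing} if $M^X_{\cdot\wedge\sigma}$ is a martingale, $E(|A|_\sigma+|V|_\sigma)<\infty$, and $\int_0^\sigma g^{|X|}_r\,dr$ is bounded. Predictable finite variation processes have locally bounded variation. So, by (H1) and Lemma \ref{fbar}, there are stopping times $\nu_k\uparrow\infty$ such that each $\sigma_k=\nu_k\wedge T$ is reducing.

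Subtracting $X$ from a solution replaces $D$ by $D-X\ni0$ and $V$ by $V+A$. Thus Theorem \ref{lin} solves linear equations with integrable data on $[0,\sigma]$ for every reducing $\sigma$.

The next lemma is a form of Minty's monotonicity argument. We let $\mu=e^{-t}dt\otimes dP$ on the progressive $\sigma$-field.

\begin{lemma}\label{limit}
Let $\sigma$ be reducing, and let $Y^n$ solve \textup{RBSDE}$^\sigma(Y^n_\sigma,F^ndt+dV,D)$. Suppose that on $[0,\sigma]$:
\begin{enumerate}
\item[\rm(a)] $|Y^n|\le S$ for a martingale $S$, and $\|Y^n-Y\|_\sigma\to0$;
\item[\rm(b)] $|F^n|\le g$ for a progressive $g$ with $\int_0^\sigma g_r\,dr<\infty$ a.s., and $F^n/(1+g)\to F/(1+g)$ weakly in $L^2(\mu)$;
\item[\rm(c)] $\limsup_n\la F^n-f(\cdot,z),Y^n-z\ra\le0$ $\mu$-a.e. for each $z\in\BQ^d$.
\end{enumerate}
Then $Y$ solves \textup{RBSDE}$^\sigma(Y_\sigma,f+dV,D)$, with this $F$ in Definition \textup{\ref{def}(c)}.
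\end{lemma}
\begin{proof}
Let $\gamma=\inf\{t:\int_0^tg_r\,dr\ge j\}\wedge\sigma$, and let $\hat Y$ be the class (D) solution of RBSDE$^\gamma(Y_\gamma,F\,dt+dV,D)$. By Proposition \ref{comp}, for $\alpha\le\gamma$,
\[
E|Y^n_\alpha-\hat Y_\alpha|\le\delta+E|Y^n_\gamma-Y_\gamma|+E\int_\alpha^\gamma\la\nabla\psi_\delta(Y^n_r-\hat Y_r),F^n_r-F_r\ra\,dr .
\]
By dominated convergence we may replace $Y^n$ by $Y$ in the integral as $n\to\infty$. The resulting term tends to $0$, because the convergence in (b) is also weak$^*$ in $L^\infty(\mu)$. Hence $Y=\hat Y$ on $[0,\gamma]$. We have $\gamma=\sigma$ for large $j$, and the decompositions are consistent. So $Y$ solves the equation with right-hand side $F\,dt+dV$ on $[0,\sigma]$.

Divide the scalar product in (c) by $(1+g+|f(\cdot,z)|)(1+S+|z|)$. The quotient is bounded and converges weakly. Fatou's lemma gives $\la F-f(\cdot,z),Y-z\ra\le0$ a.e., so $F\in\bar f(\cdot,Y)$ by Lemma \ref{fbar}(i).
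\end{proof}

\begin{proposition}\label{loc}
Let $\sigma$ be reducing and let $\zeta\in D_\sigma$ be $\FF_\sigma$-measurable and integrable. Then \textup{RBSDE}$^\sigma(\zeta,f+dV,D)$ has a solution of class \textup{(D)}.
\end{proposition}
\begin{proof}
After subtracting $X$ we may assume that $0\in D$ and that $|f(t,y)|\le h_t$ for $|y|\le1$, where $\int_0^\sigma h_r\,dr\le k$ for a constant $k\ge1$. Put
\[
S_t=k+E(|\zeta|+|V|_\sigma|\FF_t),\qquad g=g^S,\qquad\gamma_n=\inf\Big\{t:\int_0^tg_r\,dr\ge n\Big\}\wedge\sigma .
\]
Let $f_n(t,\cdot)$ be the convolution of $f(t,\cdot)$ with a smooth probability density supported in $\{|w|\le1/n\}$. It is monotone, and (H2) gives, for $|y|,|y'|\le S_t$ and all $z$,
\begin{equation}\label{moll}
\begin{split}
\la f_n(t,y)-f_m(t,y'),y-y'\ra&\le2g_t(1/n+1/m),\\
\la f_n(t,y)-f(t,z),y-z\ra&\le(g_t+|f(t,z)|)/n .
\end{split}
\end{equation}
Let $\tilde f_n(t,y)=\one_{\{t\le\gamma_n\}}f_n(t,\Pi_{\{|\cdot|\le S_t\}}y)$. This function is bounded by $g_t\one_{\{t\le\gamma_n\}}$ and is Lipschitz in $y$ with constant $\ell_t=c_ng_t\one_{\{t\le\gamma_n\}}$, where $c_n$ is deterministic.

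Define Picard iterates $Y^{(i)}$ for $\tilde f_n$ by Theorem \ref{lin}, starting from the solution with $f=0$. By Proposition \ref{comp} and induction,
\[
|Y^{(i+1)}_\alpha-Y^{(i)}_\alpha|\le\frac n{i!}\,E\Big(\Big(\int_\alpha^\sigma\ell_r\,dr\Big)^i\Big|\FF_\alpha\Big)\le\frac{n(nc_n)^i}{i!} .
\]
So the iterates converge uniformly to a process $Y^n$. By Theorem \ref{lin} and Proposition \ref{comp}, $Y^n$ solves the linear equation with right-hand side $F^ndt+dV$, where $F^n=\tilde f_n(\cdot,Y^n)$. Monotonicity of $f_n$ gives $\la\tilde f_n(t,y),y\ra\le h_t|y|$. Comparison with the zero solution then yields $|Y^n|\le S$, so $F^n=f_n(\cdot,Y^n)$ on $[0,\gamma_n]$.

Let $n,m\ge j$. We use Proposition \ref{comp} and (\ref{moll}) on $[0,\gamma_j]$, and the bound $S$ after $\gamma_j$. This gives
\[
\|Y^n-Y^m\|_\sigma\le\delta+\frac{2j}\delta\Big(\frac1n+\frac1m\Big)+4ES_\sigma\one_{\{\gamma_j<\sigma\}} .
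\]
Hence $\{Y^n\}$ is Cauchy. By the second line of (\ref{moll}), Lemma \ref{limit} applies to a subsequence.
\end{proof}

\subsubsection{The main existence theorem}

\begin{theorem}\label{main}
Let $\kappa(N)<\infty$, let $D$ be optional with values in $\DD(N)$, and assume \textup{(H0)--(H3)}.
\begin{enumerate}
\item[\rm(i)] If $D$ is of class \textup{(D)}, then \textup{RBSDE}$^T(\xi,f+dV,D)$ has a solution if and only if \textup{(M)} holds.
\item[\rm(ii)] If \textup{(M*)} holds, then there is a solution of class \textup{(D)}, with no bound required on $D$. It satisfies
\begin{equation}\label{est}
E|R|_T\le\kappa(N)\,E\Big(|\xi-X_T|+|V+A|_T+\int_0^T|F_r|\,dr\Big).
\end{equation}
\end{enumerate}
In both cases $Y$ and $M$ are unique among solutions of class \textup{(D)}, and so is $R$ if $f$ is continuous in $y$.
\end{theorem}
\begin{proof}
Uniqueness is Corollary \ref{uniq}. By (H1), $V$ has locally integrable variation, so every solution is a special semimartingale. Hence (M) is necessary. We prove existence in both cases at once; note that $E|X_0|<\infty$ in each of them.

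Let $Z_t=E(\xi|\FF_t)$ and $\xi_k=\Pi_{D_{\sigma_k}}Z_{\sigma_k}$, so that $|\xi_k-X_{\sigma_k}|\le|Z_{\sigma_k}-X_{\sigma_k}|$. Let $Y^k$ be the solution on $[0,\sigma_k]$ with terminal value $\xi_k$ given by Proposition \ref{loc}, and let $F^k,R^k$ be the associated processes.

There is a uniformly integrable martingale $S$ which dominates $|Z|$ and all the $|Y^k|$. In case (i) this follows from (F1). In case (ii), regard $X$ as a solution with zero reflection, $F'=f(\cdot,X)$ and $V'=-A-\int_0^\cdot F'dr$. Proposition \ref{comp} then gives
\[
|Y^k_\alpha-X_\alpha|\le E\Big(|\xi|+|X_T|+|A|_T+|V+A|_T+\int_0^T|f(r,X_r)|\,dr\,\Big|\,\FF_\alpha\Big).
\]
Put $g=g^S$. The paths of $S$ are bounded, so we can choose the chain in (H1) with $E(|V|_{\chi_j}+\int_0^{\chi_j}g_r\,dr)<\infty$.

We claim that
\begin{equation}\label{tail}
\rho_k:=\sup_{m\ge k}\ \sup_{\sigma_k\le\alpha\le\sigma_m}E|Y^m_\alpha-Z_\alpha|\longrightarrow0 .
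\end{equation}
Fix $\varepsilon>0$, $j$, and $m,\alpha$ as in (\ref{tail}). Put $x=Z-Y^m$ and
\[
\beta=\inf\{t\ge\alpha:\dist(Z_t,D_t)>\varepsilon\}\wedge(\alpha\vee\chi_j)\wedge\sigma_m .
\]
The function $\varphi(y)=(\varepsilon^2+\dist(y,\varepsilon K)^2)^{1/2}$ is convex and $C^1$. It satisfies
\[
|y|-\kappa\varepsilon\le\varphi(y)\le|y|+\varepsilon,\qquad\nabla\varphi(y)=\frac{y-\Pi_{\varepsilon K}y}{\varphi(y)},\qquad|\nabla\varphi|\le1 .
\]
By Lemma \ref{geom}(ii), the regulated process $H=Z-\Pi_{\varepsilon K}x$ lies in $D$ on $[\alpha,\beta)$. So $H_{t-}\in D_{t-}$ on $(\alpha,\beta]$. Since $\nabla\varphi(x)=(H-Y^m)/\varphi(x)$, Definition \ref{def}(b) gives $\la\nabla\varphi(x),dR^m\ra\ge0$ on $[\alpha,\beta]$. By (F3),
\[
E|x_\alpha|\le(1+\kappa)\varepsilon+E|x_\beta|+E\Big(|V|_{\chi_j}-|V|_{\sigma_k\wedge\chi_j}+\int_{\sigma_k\wedge\chi_j}^{\chi_j}g_r\,dr\Big).
\]
The last term tends to $0$ as $k\to\infty$. Let $\Omega_k$ be the event that $\dist(Z_t,D_t)>\varepsilon$ for some $t\in[\sigma_k,T)$. Then $\{\beta<\sigma_m\}\subset\Omega_k\cup\{\chi_j<T\}$, so
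\[
E|x_\beta|\le E\dist(Z_{\sigma_m},D_{\sigma_m})+2ES_\infty\one_{\Omega_k\cup\{\chi_j<T\}} .
\]
By (H0), $P(\Omega_k)\to0$ and $\dist(Z_{\sigma_m},D_{\sigma_m})\to0$ a.s. The latter convergence also holds in $L^1$, since these distances are at most $2S_{\sigma_m}$. Hence
\[
\limsup_k\rho_k\le(1+\kappa)\varepsilon+2ES_\infty\one_{\{\chi_j<T\}},
\]
which proves (\ref{tail}).

By Proposition \ref{comp}, $\|Y^m-Y^k\|_{\sigma_k}\le2\rho_k$ for $m\ge k$. So $Y^m$ converges on each $[0,\sigma_k]$ to a process $Y$ with $|Y|\le S$. Extend $F^m$ by $0$, and pass to a subsequence along which $F^m/(1+g)$ converges weakly in $L^2(\mu)$. Lemma \ref{limit}, applied on each $[0,\sigma_k]$, shows that $Y$ satisfies (a)--(c) of Definition \ref{def}. By (\ref{tail}) and the section theorem,
\[
P\big(|Y_t-Z_t|>\varepsilon\text{ for some finite }t\in[\sigma_k,T]\big)\le\rho_k/\varepsilon .
\]
Since $Z_{T\wedge u}\to\xi$, this proves (d).

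To prove (\ref{est}) we may assume that its right-hand side is finite. Apply the estimate of Theorem \ref{lin} to $Y-X$ on $[0,\sigma_k]$, which is permitted by uniqueness. Then let $k\to\infty$ and take the infimum over traps.
\end{proof}

\begin{remark}
For $d=1$, $D=[L,U]$ and continuous $f$, part (i) is \cite[Theorems 6.7, 6.8]{KRz}. The second of those theorems is stated for $|V|_T<\infty$ a.s., and its proof starts from a chain as in (H1). Some integrability of the jumps of $V$ is indeed needed. Let $T=2$, $D=[-1,1]$, $f=0$, let $\FF_t$ be trivial for $t<1$, and let $V=\zeta\one_{[1,\infty)}$. If a solution exists, then $\zeta=\Delta M_1-\Delta R_1-\Delta Y_1$ is integrable.
\end{remark}

\subsection{Necessity of the condition on the directions}\label{sec7}

A \emph{scheme} consists of a finite probability space with a filtration $\GG_0\subset\dots\subset\GG_m$, where $\GG_0$ is trivial, an adapted sequence $\eta_0,\dots,\eta_m$ in $\BR^d$, and $\GG_{i-1}$-measurable $s_i\ge0$, $a_i\in N$ such that
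\[
s_i\la a_i,\eta_{i-1}\ra\ge0,\qquad E(\eta_i|\GG_{i-1})=\eta_{i-1}+s_ia_i,\qquad i=1,\dots,m .
\]
Its \emph{cost} is $\sum_is_i$. Note that $|\eta_i|$ is a submartingale.

A scheme defines an RBSDE. Take times $0=t_0<\dots<t_m=T$. For $t_{i-1}\le t<t_i$ put $\FF_t=\GG_{i-1}$, $Y_t=\eta_{i-1}$ and
\begin{equation}\label{half}
D_t=\{z:\ s_i\la a_i,z\ra\le s_i\la a_i,\eta_{i-1}\ra\}.
\end{equation}
Let $\FF_T=\GG_m$, $Y_T=\eta_m$ and $D_T=\BR^d$. Then $0\in D_t\in\DD(N)$, and $Y$ solves RBSDE$^T(\eta_m,0,D)$ with $R_t=-\sum_{t_i\le t}s_ia_i$. So $|R|_T$ is the cost. The next lemma follows Burkholder's method \cite{Bu}.

\begin{lemma}\label{burk}
If $E\sum_is_i\le cE|\eta_m|$ for every scheme, then $\kappa(N)\le c$.
\end{lemma}
\begin{proof}
Let $w(y)$ be the infimum of $E(c|\eta_m|-\sum_is_i)$ over schemes with $\eta_0=y$. Then $0\le w(y)\le c|y|$, and $w$ is positively homogeneous. It is convex, because a scheme may begin with a martingale step of cost $0$. A scheme may also begin with a deterministic step, so
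\[
w(y)\le w(y+sa)-s\quad\text{if }a\in N,\ \la a,y\ra\ge0,\ s\ge0 .
\]
Thus $w$ is the support function of a compact convex set $K$ with $0\in K\subset\{|v|\le c\}$. Suppose that $v$ maximizes $\la\cdot,y\ra$ over $K$, $a\in N$ and $s=\la a,y\ra>0$. Then
\[
\la v,y-sa\ra\le w(y-sa)\le w(y)-s=\la v,y\ra-s .
\]
So $\la v,a\ra\ge1$, and $K$ is a trap.
\end{proof}

\begin{theorem}\label{sharp}
Let $f=0$, $V=0$ and $T=1$.
\begin{enumerate}
\item[\rm(i)] The number $\kappa(N)$ is the least constant $c$ such that $E|R|_1\le cE|\xi|$ for all filtrations, all optional $D$ with $0\in D_t\in\DD(N)$, and all solutions of class \textup{(D)}.
\item[\rm(ii)] If $\kappa(N)=\infty$, then there are a filtration, an optional $D$ with values in $\DD(N)$ and a $\xi$ such that \textup{(H0), (H1), (M*)} hold, but there is no solution of class \textup{(D)}.
\item[\rm(iii)] If $N=-N$ is infinite, then in \textup{(ii)} the filtration may be arbitrary, $\xi$ and $X$ may be taken deterministic, and $D$ may be given by deterministic, uniformly bounded c\`adl\`ag barriers $U^a$, $a\in N$.
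\end{enumerate}
\end{theorem}
\begin{proof}
(i) This follows from (\ref{est}) with $X=0$ and Lemma \ref{burk}.

(ii) By Lemma \ref{burk}, for each $n$ there is a scheme whose mean cost $c_n$ exceeds $2^nE|\eta_m|$. Rescale it so that its cost is at most $1$, and take $\lceil1/c_n\rceil$ independent copies. Listing all these copies, we obtain a sequence of independent schemes. Their costs $p_k\in[0,1]$, initial values $\iota_k$ and final values $\zeta_k$ satisfy
\[
\sum_kEp_k=\infty,\qquad\sum_k|\iota_k|\le\sum_kE|\zeta_k|<\infty .
\]
By independence and boundedness, $\sum_kp_k=\infty$ a.s.

Let $u_k=1-2^{-k}$. Run the $k$th scheme on $[u_{k-1},u_k)$, with its steps at fixed interior points, and let $\eta_t$ be the current state. Let $\mathbb F$ be the completed filtration generated by the steps made so far. Put
\[
x_1=0,\qquad x_{k+1}=x_k+\zeta_k-\iota_{k+1},\qquad X_t=x_k\ \text{ on }[u_{k-1},u_k),
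\]
and $X_1=\xi=\lim_kx_k$. Then $X$ is predictable and has integrable variation. Let $D_t$ be the set (\ref{half}) for the next step of the current scheme, translated by $X_t$. If that scheme has no step left, or $t=1$, let $D_t=\BR^d$. Then $X\in D$, so (H0), (H1) and (M*) hold. The process $Y=X+\eta$ does not jump at the times $u_k$. It solves the equation on each $[0,u_k]$, with $|R|_{u_k}=p_1+\dots+p_k$. Also $Y_{u_k}=x_k+\zeta_k\to\xi$ in $L^1$.

Suppose that $(Y',M',R')$ is a solution of class (D) on $[0,1]$. The jump $\Delta M'_1=\xi-Y'_{1-}+\Delta R'_1$ is $\FF_{1-}$-measurable, so it vanishes. Since $\xi=X_{1-}\in D_{1-}$, Definition \ref{def}(b) gives
\[
0\le\la\xi-Y'_{1-},\Delta R'_1\ra=-|\xi-Y'_{1-}|^2 .
\]
Hence $Y'_{u_k}\to\xi$ in $L^1$. Proposition \ref{comp} on $[0,u_k]$, with $k\to\infty$, shows that $Y'=Y$ on $[0,1)$. Therefore $R'=R$ on $[0,1)$, and $|R'|_1=\infty$ a.s. This is a contradiction.

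(iii) Let $a\ne a'$ belong to $N$ and put $\theta=|a-a'|$. Start from $\eta_0=(a-a')/\theta$ and make deterministic steps of size $\theta/2$, alternately in the directions $a$ and $-a'$. After $j$ pairs of steps the state is $(1+j\theta^2/2)\eta_0$. All steps are admissible, because $\la a,\eta_0\ra=\la-a',\eta_0\ra=\theta/2$. After $\lceil2/\theta^2\rceil$ pairs the cost is at least $2/\theta$, while the state has norm at most $4$. Since $\theta$ can be arbitrarily small, rescaling gives deterministic schemes with $p_k=1$ and $|\zeta_k|\le2^{-k}$.

Define $X,Y,\xi$ as in (ii). On $[u_{k-1},u_k)$ let $U^a_t=\la a,Y_t\ra$ if $a$ is the direction of the next step of the $k$th scheme, and $U^a_t=\la a,X_t\ra+|\zeta_k|$ otherwise. Put $U^a_1=\la a,\xi\ra$. These barriers are c\`adl\`ag and uniformly bounded. Since $|\eta_t|\le|\zeta_k|$, both $X$ and $Y$ satisfy the constraints, and $Y$ still solves the equation on each $[0,u_k]$. The last paragraph of the proof of (ii) now applies to any filtration.
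\end{proof}

We end by stating the result for two-sided barriers.

\begin{corollary}
Let $N_0$ be a set of unit vectors spanning $\BR^d$. Consider nonempty constraints of the form
\[
L^a\le\la a,Y\ra\le U^a,\qquad a\in N_0,
\]
with optional barriers of class \textup{(D)} and data satisfying \textup{(H0)--(H3)}. If $N_0$ is finite, then a solution exists if and only if \textup{(M)} holds, and $Y$ is unique. If $N_0$ is infinite, then on every filtered space there are such data which satisfy \textup{(M)} and admit no solution.
\end{corollary}
\begin{proof}
Let $N=N_0\cup(-N_0)$. If $N_0$ is finite, then $D$ is optional and of class (D), so Proposition \ref{trap}(ii) and Theorem \ref{main}(i) apply. Otherwise use Theorem \ref{sharp}(iii). There $D$ is uniformly bounded, so any solution would be of class (D).
\end{proof}

\end{document}
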